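# A short self-contained proof of well-posedness for balance laws with integrable unbounded sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guerra, Marcellini and Schleper proved that a non-resonant strictly hyperbolic system $u_t+f(u)_x=g(x,u)$, with a source that is small in $L^1$, generates a Lipschitz semigroup characterized by two integral conditions. We give a short proof that assumes neither the case of bounded sources nor the homogeneous well-posedness theory. It rests on a front tracking scheme that solves no Riemann problem, and on one local stability estimate. The $C^2$ hypothesis on the source is not needed.

## 1. The theorem

Consider
$$u_t+f(u)_x=g(x,u),\qquad t>0,\ x\in\mathbb R. \tag{1}$$
The flux $f$ is smooth on a ball $\Omega\subset\mathbb R^n$ centred at $0$. The matrix $Df$ has eigenvalues $\lambda_1<\dots<\lambda_n$, and each field is genuinely nonlinear (GNL) or linearly degenerate (LD). We assume non-resonance and, shrinking $\Omega$ if necessary, fix constants with
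$$0<c\le|\lambda_i(u)|<\hat\lambda\qquad\text{on }\Omega .$$
The source is measurable in $x$, and for some $\omega\in L^1(\mathbb R)$,
$$|g(x,u)|\le\omega(x),\qquad |g(x,u)-g(x,v)|\le\omega(x)|u-v|. \tag{2}$$

Functions of bounded variation are taken right-continuous. For an open interval $I$, put
$$I_t=\{x:[x-\hat\lambda t,x+\hat\lambda t]\subset I\}.$$
Given a small $BV$ function $\bar u$ and a point $\xi$, define:

- $U^\sharp_\xi$, Lax's solution [14] of the Riemann problem for $w_t+f(w)_x=0$, centred at $\xi$, with data $\bar u(\xi-)$ and $\bar u(\xi+)$;
- $U^\flat_\xi$, the solution of $w_t+Df(\bar u(\xi))w_x=g(x,\bar u(\xi))$ with $w(0)=\bar u$;
- the finite measure $\mu(I)=\mathrm{TV}(\bar u;I)+\int_I\omega$.

A function $u$ *satisfies the integral conditions at time $\tau$* if the following hold with $\bar u=u(\tau)$. For every $\xi$,
$$\lim_{\theta\downarrow0}\frac1\theta\int_{|x-\xi|\le\hat\lambda\theta}|u(\tau+\theta,x)-U^\sharp_\xi(\theta,x)|\,dx=0. \tag{$\sharp$}$$
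For some constant $C$, all bounded open intervals $I$, all $\xi\in I$ and all $\theta>0$ for which $u(\tau+\theta)$ is defined,
$$\frac1\theta\int_{I_\theta}|u(\tau+\theta,x)-U^\flat_\xi(\theta,x)|\,dx\le C\mu(I)^2. \tag{$\flat$}$$

**Theorem.** *There are $\delta_0,\delta_1,L>0$, independent of $g$, with the following property. If $\|\omega\|_{L^1}\le\delta_0$, there are a closed set $\mathcal D\subset L^1(\mathbb R;\mathbb R^n)$ with*
$$\{u\in L^1:\mathrm{TV}\,u\le\delta_0\}\subset\mathcal D\subset\{u\in L^1:\mathrm{TV}\,u\le\delta_1\}$$
*and a unique map $P:[0,\infty)\times\mathcal D\to\mathcal D$ such that:*

1. *$P_0=\mathrm{id}$ and $P_{t+t'}=P_tP_{t'}$;*
2. *$\|P_t\bar u-P_{t'}\bar v\|_{L^1}\le L(|t-t'|+\|\bar u-\bar v\|_{L^1})$;*
3. *$u(t)=P_t\bar u$ is a weak entropy solution of (1) with datum $\bar u$, and satisfies $(\sharp)$ and $(\flat)$ at every $\tau\ge0$, with a uniform constant.*

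*Conversely, if $u:[0,T]\to\mathcal D$ is Lipschitz in $L^1$ and satisfies $(\sharp)$ and $(\flat)$ at almost every $\tau$, then $u(t)=P_tu(0)$.*

### Previous results

For $g=0$, existence is due to Glimm [11]. Stability in $L^1$ is due to Bressan, Crasta and Piccoli [6], with shorter proofs by Bressan, Liu and Yang [8] and by Hu and LeFloch [13]. The integral characterization is Bressan's [4].

Liu [16] constructed solutions for non-resonant sources. Amadori, Gosse and Guerra [1] proved well-posedness when $\omega$ and $\|g(x,\cdot)\|_{C^2}$ are bounded. Guerra, Marcellini and Schleper [12, Theorem 1] proved the theorem above under the extra hypothesis $\|g(x,\cdot)\|_{C^2}\le\tilde M(x)$ with $\tilde M\in L^1$, and with constants depending on $\|\tilde M\|_{L^1}$. Colombo, Guerra and Holle [9] treat related measure-valued sources, again building on classical front tracking.

The simplest previous proof that I know is that of [12]. It modifies the proofs in [1], which modify the front tracking and stability theory in [5]. Together they use:

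- a Riemann solver with a source, and accurate and simplified approximate solvers;
- non-physical fronts, controlled through generation orders;
- intermediate semigroups $P^h$ and two successive limits;
- front-by-front error estimates for $(\sharp)$ and $(\flat)$.

### What is new

The proof below uses none of these. Its only external inputs are basic real analysis, Helly's theorem, and Lax's Riemann solution, which occurs in the statement. It also removes the hypothesis involving $\tilde M$.

The main new device is to *store all errors at the grid points that carry the source*. Fronts cross or merge without creating waves. When the error stored at a grid point exceeds a threshold, the point emits one small front, which reduces the error by non-resonance. A single estimate (Proposition 2) then compares approximate solutions with different data and different sources. The semigroup and both integral conditions follow from it.

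Several ingredients are borrowed:

- Concentrating the source on a grid comes from [1], and the interaction functional is Glimm's.
- Keeping strengths fixed at collisions comes from the simplified solvers of [2, 3].
- Replacing rarefactions by small inadmissible shocks is a known device; see [10, Ch. 14].
- Section 4 combines the weights of [8] with the averaged matrix and characteristic fluxes of [13, 15].
- The proof of $(\flat)$ is in the spirit of [7], and the final covering argument is from [4].

Everything we need from these ideas is proved here.

## 2. Hugoniot curves

After a linear change of variables, $Df(0)$ is diagonal with $k$-th eigenvector the coordinate vector $e_k$, and $D\lambda_k(0)e_k>0$ for GNL fields. We use the $\ell^1$ norm on $\mathbb R^n$. Constants $C$ and $O(\cdot)$ depend only on $f,c,\hat\lambda$. All states will be $O(\delta)$, where $\delta$ is a small constant chosen after the constants $K$ and $\kappa$ below.

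Let $\lambda_i(u,v)$ and $r_i(u,v)$ be the eigenvalues and eigenvectors of the averaged matrix $\int_0^1Df(u+\theta(v-u))\,d\theta$, with the $i$-th coordinate of $r_i$ equal to $1$. Near the origin they are smooth and symmetric in $(u,v)$. The ranges of the $\lambda_i(u,v)$ lie in disjoint closed subintervals of $(-\hat\lambda,\hat\lambda)\setminus\{0\}$. Define $q=q(u,v)\in\mathbb R^n$ by the first of the identities
$$v-u=\sum_i q_ir_i,\qquad f(v)-f(u)=\sum_i\lambda_iq_ir_i; \tag{3}$$
the second follows from it. Then $q(v,u)=-q(u,v)$ and $D_vq=\mathrm{Id}+O(\delta)$, and $|q|$ is comparable to $|v-u|$.

By the implicit function theorem, the equation $q(u,v)=\sigma e_k$ has a smooth solution $v=S_k^\sigma u$. The inverse of $S_k^\sigma$ is $S_k^{-\sigma}$. By (3), the jump from $u$ to $S_k^\sigma u$ satisfies the Rankine–Hugoniot condition with speed $\lambda_k(u,S_k^\sigma u)$. Moreover,
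$$\sigma\mapsto\lambda_k(u,S_k^\sigma u)\quad\text{is increasing if $k$ is GNL, and constant if $k$ is LD.} \tag{4}$$
The first statement holds because symmetry gives $D_v\lambda_k(0,0)=\frac12D\lambda_k(0)$. For an LD field, $f(w)-f(u)=\lambda_k(u)(w-u)$ along the integral curve of the $k$-th eigenvector through $u$. That curve is therefore $\sigma\mapsto S_k^\sigma u$, which gives the second statement.

Since $S_k^0=\mathrm{id}$, smoothness gives
$$S_k^\sigma S_l^{\sigma'}u-S_l^{\sigma'}S_k^\sigma u=O(|\sigma\sigma'|),\qquad S_k^\sigma S_k^{\sigma'}u-S_k^{\sigma+\sigma'}u=O(|\sigma\sigma'|), \tag{5}$$
$$\mathrm{Lip}(S_k^\sigma-\mathrm{id})+\mathrm{Lip}(f\circ S_k^\sigma-f)\le C|\sigma|. \tag{6}$$

## 3. The scheme

Fix $0<h\le\delta$ and put
$$\rho=h^2,\qquad G_j(u)=\int_{jh}^{(j+1)h}g(x,u)\,dx,\qquad \omega_j=\int_{jh}^{(j+1)h}\omega .$$

### Configurations

A *configuration* is an ordered list of *items* with nondecreasing positions in $\mathbb R$, together with a state between each two consecutive items. Several items may share a position. A configuration defines a piecewise constant function $u$. We write $u^-,u^+$ for the states on the two sides of an item. There are two kinds of item.

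- **Fronts**, finitely many. A front has a family $k\in\{1,\dots,n\}$ and a strength $\sigma$, with $u^+=S_k^\sigma u^-$. If $k$ is GNL we require $\sigma\le\rho$. Its speed is $\lambda_k(u^-,u^+)$ and its *size* is $b=|\sigma|$.
- **Nodes**, one at each point $jh$, $j\in\mathbb Z$. A node has speed $0$ and family $p+\frac12$, where $p$ is the number of negative eigenvalues. Its states are unconstrained. Its *defect* and *size* are
$$d_j=f(u^+)-f(u^-)-G_j(u^-),\qquad b=\omega_j+\tfrac6c|d_j|.$$

Items of a higher family are faster. Since $Df(0)$ is invertible, $|u^+-u^-|\le Cb$ for every item. Let
$$V=\sum_\alpha b_\alpha,\qquad Q=\sum_{\alpha\text{ before }\beta,\ k_\alpha\ge k_\beta}b_\alpha b_\beta,\qquad \Upsilon=V+KQ.$$
A configuration is *small* if $|u(-\infty)|+\Upsilon\le\delta$. All its states are then $O(\delta)$. We take $K\delta\le1$, so that $KV\le1$.

### Moves

Two consecutive items *collide* if they have the same position and the left one is strictly faster. There are three moves.

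**(a) Two fronts collide.** If their families differ, exchange them and keep their strengths. Otherwise merge them and add their strengths. Keep the state on their left. Recompute the states from there up to the next node, using $u^+=S_k^\sigma u^-$.

**(b) A front and a node collide.** Exchange them. Keep the strength and the two outer states.

**(c) Emission.** This move is available if some coordinate of a defect satisfies $|d_{j,k}|>\hat\lambda\rho$. Insert at $jh$ a $k$-front of strength
$$\sigma=\rho\,\mathrm{sgn}(\lambda_k(0)d_{j,k}).$$
Put it just after the node if $\lambda_k>0$, and just before it otherwise. The old states of the node become the outer states of the pair.

In (b) and (c), the relation $u^+=S_k^\sigma u^-$ across the front determines the state between the front and the node.

**Lemma 1.** *For suitable $K$ and small $\delta$, a move takes a small configuration to a small configuration. It lowers $\Upsilon$ by some $\Delta\ge0$, and $\Delta\ge\rho$ for an emission. At most one item gains size, and it gains at most $\Delta$. The function $u$ changes by at most $Ch\Delta$ in $L^1$.*

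Here an emitted front gains its whole size, and a merged front is compared with its two parents together.

*Proof.* Suppose that $\alpha$ and $\beta$ collide, so $k_\alpha\ge k_\beta$.

In (a), the state to the right of the pair changes by $O(b_\alpha b_\beta)$, by (5). The same holds for all states up to the next node, by (6) and the bound $\prod(1+Cb)\le e^{CV}$. Thus the defect of that node changes by $O(b_\alpha b_\beta)$, and $u$ changes by $O(hb_\alpha b_\beta)$ in $L^1$.

In (b), the function $u$ is unchanged. The states $(u^-,u^+)$ of the node become $(Su^-,Su^+)$, where $S$ is $S_k^{\sigma}$ or $S_k^{-\sigma}$. By (6) and (2), its defect changes by at most
$$C|\sigma|(|u^+-u^-|+\omega_j)\le Cb_\alpha b_\beta .$$

So in both cases one node gains size at most $C_1b_\alpha b_\beta$. Apart from this gain, the move does not increase $V$, and it lowers $Q$ by at least $b_\alpha b_\beta$. With $K=3C_1$,
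$$\Delta\ge Kb_\alpha b_\beta-(1+KV)C_1b_\alpha b_\beta\ge C_1b_\alpha b_\beta .$$

By (4), two fronts of the same GNL family with nonnegative strengths cannot collide. Indeed, if $w$ is the state between them, the left speed is at most $\lambda_k(w)$ and the right speed is at least $\lambda_k(w)$. Hence mergers preserve the constraint $\sigma\le\rho$.

In (c), the function $u$ is unchanged, and $d_j$ changes by $-\sigma\lambda_k(0)e_k+O(\delta\rho)$. So $|d_j|$ drops by at least $c\rho/2$, and the size of the node drops by at least $3\rho$. The new front has size $\rho$. Therefore $\Delta\ge3\rho-(1+KV)\rho\ge\rho$. ∎

### Runs

Start from a small configuration. Perform the available moves one at a time, in any order. When none is available, let the fronts travel at their speeds until the next collision, and repeat. We call the result a *run*, and write $u(t)$ for the configuration before the moves at time $t$.

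A run is defined for all $t\ge0$. Indeed, there are at most $\delta/\rho$ emissions, hence finitely many mergers and finitely many fronts in all. Two given items are exchanged at most once, and in bounded time the fronts reach only finitely many nodes. So only finitely many moves occur in bounded time.

The drops $\Delta$ add up to at most $\delta$. Thus $u(t,-\infty)$ is constant, and
$$\mathrm{TV}\,u(t)\le C\Upsilon(0),\qquad \|u(t)-u(t')\|_{L^1}\le C(|t-t'|+h). \tag{7}$$
While the fronts travel no emission is available, so
$$|d_j|\le C\rho\quad\text{for all }j. \tag{8}$$

## 4. The stability estimate

**Proposition 2.** *Let $u,v$ be runs with the same $h$ and with sources $g,\tilde g$, each satisfying (2) with its own majorant. Put $\gamma(x)=\sup_w|g(x,w)-\tilde g(x,w)|$. For every bounded open interval $I$ and every $t\ge0$,*
$$\|u(t)-v(t)\|_{L^1(I_t)}\le C\|u(0)-v(0)\|_{L^1(I)}+Ct\int_I\gamma+o(1).$$
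*Here $o(1)\to0$ as $h\to0$, for fixed $I,t,g,\tilde g$, uniformly over the runs.*

*Proof.* Evaluate $q_i,\lambda_i,r_i$ at $(u(t,x),v(t,x))$. Let $B_i(t,x)$ be the total size of the following items:

- the items of $u$ or $v$ of family $>i$ to the left of $x$, and those of family $<i$ to the right of $x$;
- if $q_i\ge0$, the $i$-fronts of $v$ to the left of $x$ and the $i$-fronts of $u$ to the right;
- if $q_i<0$, the $i$-fronts of $u$ to the left of $x$ and the $i$-fronts of $v$ to the right.

Set
$$W_i=1+\kappa\big(B_i+\Upsilon(u)+\Upsilon(v)\big),\qquad \Phi(t)=\sum_i\int_{I_t}W_i|q_i|\,dx .$$
We require $4\kappa\delta\le1$. Then $1\le W_i\le2$, so $\Phi$ is comparable to $\|u-v\|_{L^1(I_t)}$, and no constant below depends on $\kappa$.

**Step 1: moves.** Fix either sign of $q_i$. By Lemma 1, a move increases the corresponding $B_i$ by at most $\Delta$ almost everywhere, so it does not increase the corresponding $W_i$. It changes $q$ by at most $Ch\Delta$ in $L^1$. Splitting $|q_i|$ into positive and negative parts, we see that $\Phi$ increases by at most $Ch\Delta$. All moves together contribute at most $Ch$.

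**Step 2: between moves.** Here $\Phi$ is continuous and piecewise linear in $t$. Merge the two lists of items, identifying the two copies of each node and adding their sizes. Coinciding fronts are treated one at a time, with intervals of length zero between them.

For an item of speed $s$, write $[\,\cdot\,]$ for the right value minus the left value, and put
$$E_i=\big[W_i|q_i|(\lambda_i-s)\big].$$
An interval of constancy with endpoint speeds $s',s''$ contributes to $\dot\Phi$ the terms
$$W_i|q_i|(s''-s')=W_i|q_i|\big((\lambda_i-s')-(\lambda_i-s'')\big).$$
The terms at the two ends of $I_t$ are nonpositive because $|\lambda_i|<\hat\lambda$. Hence, for almost every $t$,
$$\dot\Phi\le\sum_{\text{items in }I_t}\ \sum_iE_i. \tag{9}$$

**Step 3: the jump relation.** Fix an item of family $k$, speed $s$ and size $b$. Note that $\kappa b\le1$. Put
$$m_i=(\lambda_i-s)q_i,\qquad M=\sum_i|m_i^-|,\qquad R=\begin{cases}\rho b&\text{at a front,}\\ \rho+\int_{jh}^{(j+1)h}\gamma&\text{at node }j.\end{cases}$$
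The speeds of different families are separated, so
$$|q_i^\pm|\le C|m_i^\pm|\qquad(i\ne k). \tag{10}$$
By (3),
$$\sum_im_ir_i=f(v)-f(u)-s(v-u).$$
At a front, the right side does not jump, by the Rankine–Hugoniot condition. At a node, its jump is $\tilde G_j(v^-)-G_j(u^-)+\tilde d_j-d_j$, where tildes refer to $v$. This is $O(bM+R)$ by (2), (8) and (10), since at a node (10) holds for every $i$.

Now $\sum_i[m_i]r_i^+=\big[\sum_im_ir_i\big]-\sum_im_i^-[r_i]$, and $[r_i]=O(b)$. Therefore
$$|[m]|\le CbM\ \text{ at a front},\qquad |[m]|\le C(bM+R)\ \text{ at a node}. \tag{11}$$

**Step 4: the estimate at one item.** We claim that for every $i$,
$$E_i\le-\kappa b|m_i^-|+C(bM+R). \tag{12}$$
This is immediate whenever $|m_i^-|+|m_i^+|\le C(bM+R)$.

*Case $i\ne k$.* Both numbers $\lambda_i^\pm-s$ have the sign $\varepsilon=\mathrm{sgn}(i-k)$, so $E_i=\varepsilon[W_i|m_i|]$. If $q_i^-q_i^+>0$, then $[W_i]=-\varepsilon\kappa b$, and so
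$$E_i=-\kappa b|m_i^-|+\varepsilon W_i^+\big[|m_i|\big].$$
If $q_i^-q_i^+\le0$, then $|m_i^-|+|m_i^+|=|[m_i]|$. In both situations (11) gives (12).

*Case $i=k$.* The item is a front, of strength $\sigma$. Exchanging $u$ and $v$ leaves $W_i|q_i|$ and $\lambda_i$ unchanged, so we may assume that it is a front of $v$. By (10) and (11), $q_l^\pm=O(M)$ for $l\ne k$. We first show that
$$\lambda_k^\pm-s=-a^\pm q_k^\mp+O(M),\qquad 0\le a^\pm\le C, \tag{13}$$
with $a^\pm=0$ if $k$ is LD.

If $k$ is GNL, symmetry and the mean value theorem give
$$\lambda_k^\pm-s=\lambda_k(v^\pm,u)-\lambda_k(v^\pm,v^\mp)=-\ell^\pm\cdot(v^\mp-u),$$
where $\ell^\pm=\frac12D\lambda_k(0)+O(\delta)$. Expanding $v^\mp-u$ by (3) yields (13) with $a^\pm=\ell^\pm\cdot r_k^\mp>0$.

If $k$ is LD, let $w^\pm=S_k^{-q_k^\pm}v^\pm$. Then $\lambda_k(w^\pm,v^\pm)=s$ by (4). Also $q(w^\pm,v^\pm)=q_k^\pm e_k=q(u,v^\pm)+O(M)$, so $w^\pm=u+O(M)$. This gives (13) with $a^\pm=0$.

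Multiplying (13) by $q_k^\pm$, we get
$$m_k^\pm=-a^\pm q_k^-q_k^+ +O(|q_k^\pm|M). \tag{14}$$

Suppose first that $q_k^-q_k^+>0$, and let $\varepsilon$ be the common sign. Then $[W_k]=\varepsilon\kappa b$, so
$$E_k=\varepsilon[W_km_k]=\kappa b\,m_k^-+\varepsilon W_k^+[m_k].$$
By (14), $m_k^-\le-|m_k^-|+C\delta M$. Together with (11) and $\kappa\delta\le1$, this proves (12).

Suppose next that $q_k^-q_k^+\le0$. Since $[q_k]=\sigma(1+O(\delta))$, we have $|q_k^\pm|\le2b$. If $k$ is LD, or if $0\le\sigma\le\rho$, then (14) gives $|m_k^\pm|\le C(bM+R)$, and (12) follows. Otherwise $\sigma<0$, so $q_k^+\le0\le q_k^-$. Now (14) gives $m_k^\pm\ge|m_k^\pm|-CbM$, and hence
$$E_k=-W_k^+m_k^+-W_k^-m_k^-\le-|m_k^-|+CbM .$$
This proves (12) in all cases.

**Step 5: conclusion.** Take $\kappa=nC$, with $C$ from (12). Summing (12) over $i$ gives $\sum_iE_i\le nCR$. By (9),
$$\dot\Phi\le C\Big(\rho\delta+\rho\big(|I|/h+1\big)+\int_{\inf I}^{\sup I+h}\gamma\Big)=C\int_I\gamma+o(1),$$
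because $\rho=h^2$. Integrate in time and add the contribution of Step 1. ∎

## 5. Limits of runs

By (7), Helly's theorem and a diagonal argument over rational times, every sequence of runs $u^h$ with $h\to0$ has a subsequence that converges in $L^1_{\rm loc}(\mathbb R)$ for every $t\ge0$. The limit satisfies
$$\|u(t)-u(t')\|_{L^1}\le C|t-t'|. \tag{15}$$

**Lemma 3.** *A limit $u$ of runs with source $g$ is a weak entropy solution of (1). That is, for every $C^2$ pair $(\eta,\psi)$ with $\eta$ convex and $D\psi=D\eta\,Df$,*
$$\eta(u)_t+\psi(u)_x\le D\eta(u)\,g(x,u)$$
*in distributions on $t>0$. The choices $\eta=\pm u_i$ give (1).*

*Proof.* Constants may now depend on $\eta$ and on a test function $\varphi\ge0$. The distribution $\eta(u^h)_t+\psi(u^h)_x$ is a measure with three parts.

*Moves.* Their total mass is $O(h)$, by Lemma 1.

*Fronts.* A front from $u^-$ to $w=S_k^\sigma u^-$, with speed $s(\sigma)$, contributes $\pi(\sigma)=[\psi]-s[\eta]$ per unit time. Differentiating the Rankine–Hugoniot relation in $\sigma$ gives $(Df(w)-s)w'=s'(w-u^-)$. Hence
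$$\pi'(\sigma)=s'(\sigma)\big(\eta(u^-)-\eta(w)-D\eta(w)(u^--w)\big).$$
By (4) and convexity, $\pi'=0$ for an LD field and $0\le\pi'\le C\sigma^2$ for a GNL field. Since $\pi(0)=0$, every front has $\pi\le C\rho|\sigma|$. The fronts therefore contribute at most $C\rho$ per unit time.

*Nodes.* By (8), node $j$ contributes
$$[\psi]=D\eta(u^-)[f]+O(b_j^2)=D\eta(u^-)G_j(u^-)+O(\rho+b_j^2).$$
The errors on a bounded interval add up to $O(h+\sup_jb_j)$. This tends to $0$, because $b_j\le\omega_j+C\rho$ and $\omega$ is integrable. Tested against $\varphi$, the main terms give
$$\iint\varphi(t,h\lfloor x/h\rfloor)\,D\eta(\hat u^h)\,g(x,\hat u^h)\,dx\,dt,$$
where $\hat u^h(t,x)=u^h(t,jh-)$ for $jh\le x<(j+1)h$. We have $\|\hat u^h(t)-u^h(t)\|_{L^1}\le Ch$, so $\hat u^h\to u$ locally in measure. The integrand is bounded by $C\omega(x)$. By dominated convergence, the integral tends to $\iint\varphi\,D\eta(u)g(x,u)$. ∎

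## 6. Proof of the theorem

### The semigroup

A *standard run* for $\bar u\in BV$ starts with no fronts and with the state $\bar u(jh)$ between nodes $j$ and $j+1$. Initially,
$$V\le C(\mathrm{TV}\,\bar u+\|\omega\|_{L^1}),\qquad \|u^h(0)-\bar u\|_{L^1}\le h\,\mathrm{TV}\,\bar u .$$
Choose $\delta_1$ to be a sufficiently small multiple of $\delta$. This configuration is then small whenever $|\bar u(-\infty)|$, $\mathrm{TV}\,\bar u$ and $\|\omega\|_{L^1}$ are at most $\delta_1$. By (7), every limit $u$ of standard runs satisfies
$$\mathrm{TV}\,u(t)+\|u(t)-\bar u(-\infty)\|_{L^\infty}\le C_2(\mathrm{TV}\,\bar u+\|\omega\|_{L^1}), \tag{16}$$
with $C_2\ge1$. Put $\delta_0=\delta_1/(2C_2)$ and assume $\|\omega\|_{L^1}\le\delta_0$.

Let $X=\{\bar u\in L^1:\mathrm{TV}\,\bar u\le\delta_1\}$, a closed subset of $L^1$. Fix a standard run for each $\bar u\in X$ and each $h$. By a diagonal argument, choose $h_\nu\to0$ along which these runs converge for every $\bar u$ in a countable dense subset of $X$. By Proposition 2 they then converge for every $\bar u\in X$. Call the limit $P_t\bar u$. We have $P_0\bar u=\bar u$, and $P_t\bar u\in L^1$ by (15).

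Let $v$ be any limit of runs with source $\tilde g$ along a subsequence of $(h_\nu)$. Proposition 2 gives
$$\|P_t\bar u-v(t)\|_{L^1(I_t)}\le C\|\bar u-v(0)\|_{L^1(I)}+Ct\int_I\gamma . \tag{17}$$

Take $\tilde g=g$ and let $I\uparrow\mathbb R$. The choice $v(t)=P_t\bar v$, together with (15), proves property 2 on $X$. A time translate of a run is a run, so we may also take $v(t)=P_{t+t'}\bar v$. This gives $P_tP_{t'}\bar v=P_{t+t'}\bar v$ whenever $\bar v$ and $P_{t'}\bar v$ lie in $X$. Consequently
$$\mathcal D=\{\bar u\in X:\ P_t\bar u\in X\text{ for all }t\ge0\}$$
is closed and invariant, and property 1 holds on it. By (16), it contains every $\bar u\in L^1$ with $\mathrm{TV}\,\bar u\le\delta_0$.

By Lemma 3, $u(t)=P_t\bar u$ is a weak entropy solution. By the semigroup law, it suffices to prove $(\sharp)$ and $(\flat)$ at $\tau=0$.

### Condition $(\sharp)$

We first check that $U^\sharp_\xi$ is a limit of runs with source $0$ and majorant $0$. Place fronts at $\xi$, in increasing order of family, as follows.

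- For each shock or contact of $U^\sharp_\xi$, take one front of the same strength.
- For each rarefaction, which follows $w'=r_k(w,w)$ for a parameter length $\sigma>0$, take $N=\lceil\sigma/\rho\rceil$ fronts of strength $\sigma/N$.

Compute the states from left to right, starting at $\bar u(\xi-)$, with no jump at any node. The total size is $O(\delta_1)$, so the configuration is small.

By (4), these fronts never collide with each other. Crossing a node leaves its defect equal to zero. So the fronts simply travel along straight lines. Since $S_k^{\sigma}w=w+\sigma r_k(w,w)+O(\sigma^2)$, the states in each fan form an Euler approximation of the rarefaction curve. All states and speeds are therefore correct up to $O(\rho)$, and the runs converge to $U^\sharp_\xi$.

Apply (17) with $v=U^\sharp_\xi$, $\gamma\le\omega$, $t=\theta$ and $I=(\xi-2\hat\lambda\theta,\xi+2\hat\lambda\theta)$. The quantity in $(\sharp)$ is at most
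$$\frac C\theta\int_I|\bar u-U^\sharp_\xi(0)|\,dx+C\int_I\omega .$$
This tends to $0$, because $\bar u$ has one-sided limits at $\xi$ and $\omega\in L^1$.

Condition $(\sharp)$ also gives entropy admissibility in Lax's sense. At a point of approximate jump, the blow-up of $u$ agrees with that of $U^\sharp_\xi$ in the forward cone, so the jump is an admissible shock or a contact.

### Condition $(\flat)$

Fix $I\ni\xi$, and put $u^*=\bar u(\xi)$ and $A=Df(u^*)$. Let $\bar v$ equal $\bar u$ on $I$, extended outside $I$ by its limits at the two ends. Let $v$ be a limit, along a subsequence of $(h_\nu)$, of standard runs for $\bar v$ with source $g\mathbf 1_I$ and majorant $\omega\mathbf 1_I$.

By (17), $u(t)=v(t)$ on $I_t$. Applying (16) to $v$, we obtain
$$\mathrm{TV}(u(t);I_t)+\|u(t)-u^*\|_{L^\infty(I_t)}\le C\mu(I). \tag{18}$$
The difference $z=u-U^\flat_\xi$ vanishes at $t=0$ and solves
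$$z_t+Az_x=H(t):=-\big(f(u)-Au\big)_x+g(x,u)-g(x,u^*).$$
Since $|Df(w)-A|\le C|w-u^*|$, it follows from (18) and (2) that $H(t)$ is a measure of mass at most $C\mu(I)^2$ on $I_t$.

Let $l_i$ be a unit left eigenvector of $A$, with eigenvalue $\lambda_i^*$, and let $\phi\in C_c^1(I_\theta)$ with $|\phi|\le1$. Test the equation on $0\le t\le\theta$ against $l_i\,\phi(x+\lambda_i^*(\theta-t))$. At time $t$ this function is supported in $I_t$, so
$$\int\phi\ l_i\cdot z(\theta)\,dx\le C\theta\mu(I)^2 .$$
Taking the supremum over $\phi$ and summing over $i$ proves $(\flat)$.

### The converse, and uniqueness

Let $u:[0,T]\to\mathcal D$ be Lipschitz, and suppose that it satisfies the integral conditions at some $\tau<T$. The trajectory $\theta\mapsto P_\theta u(\tau)$ satisfies them at $\theta=0$, with the same $U^\sharp_\xi$, $U^\flat_\xi$ and $\mu$. By monotone convergence, $(\flat)$ also holds on unbounded intervals.

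Given $\epsilon>0$, choose finitely many points $\xi_l$ so that every component $J$ of their complement has $\mu(J)\le\epsilon$. The intervals $[\xi_l-\hat\lambda\theta,\xi_l+\hat\lambda\theta]$ and the intervals $J_\theta$ cover $\mathbb R$. Using $(\sharp)$ on the former and $(\flat)$ on the latter, we get
$$\limsup_{\theta\downarrow0}\frac{\|u(\tau+\theta)-P_\theta u(\tau)\|_{L^1}}\theta\le C'\sum_J\mu(J)^2\le C'\epsilon\,\mu(\mathbb R),$$
with $C'$ independent of $\epsilon$. Hence the left side is zero.

Now fix $t\le T$. The function $\tau\mapsto\|P_{t-\tau}u(\tau)-P_tu(0)\|_{L^1}$ is Lipschitz on $[0,t]$ and vanishes at $0$. Its increment from $\tau$ to $\tau+\theta$ is at most $L\|u(\tau+\theta)-P_\theta u(\tau)\|_{L^1}$ in absolute value. So its derivative vanishes almost everywhere, and $u(t)=P_tu(0)$.

Finally, this converse applies to every trajectory of any other semigroup on $\mathcal D$ with properties 1–3. Such a semigroup therefore equals $P$. ∎
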